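\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,a4wide,cite}
\newcommand{\mmin}{m_{\min}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\begin{document}

\begin{center}
{\large\bf Majorana Phases, RG Running and the Zeros of Charged Lepton
Flavour Violation in the See-Saw Model with Degenerate Heavy Neutrinos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the decays $\mu\to e+\gamma$, $\tau\to e+\gamma$ and
$\tau\to\mu+\gamma$ in the MSSM with three degenerate right-handed neutrinos
and flavour-universal soft terms. Majorana phases, RG running and the
orthogonal matrix $\mathbf R$ are known to change these rates by orders of
magnitude. We determine analytically when they can remove the amplitudes
altogether, for arbitrary $\mathbf R$, CP phases and $\tan\beta$. For
$\mathbf R=\mathbf 1$ we bound the effect of the running to all orders in the
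$\tau$ Yukawa logarithm. For complex $\mathbf R$, any one amplitude vanishes on
a curve which we construct. We give the necessary and sufficient condition for
all three to vanish, in which case RG evolution generates no slepton flavour
mixing at any loop order. An explicit solution reproduces all six oscillation
parameters within $1\sigma$. If the lightest neutrino mass is below 35 meV, we
prove that every such solution has normal ordering, $2<m_1<9$ meV and
$|m_{ee}|<0.61$ meV. For hierarchical light neutrinos we obtain a lower limit
on the amplitudes that is independent of $\mathbf R$ and of the Majorana
phases.
\end{abstract}

\section{Introduction}

In supersymmetric see-saw theories, the neutrino Yukawa couplings
$\mathbf Y_\nu$ induce slepton flavour mixing even if the soft terms are
universal at a high scale $M_X$ \cite{BM,Hisano}. The resulting lepton flavour
violating (LFV) decays are controlled by the off-diagonal elements of
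$\mathbf Y_\nu^\dagger\mathbf Y_\nu$. These depend on the light and heavy
neutrino masses, on the PMNS matrix $U$ and on a complex orthogonal matrix
$\mathbf R$ \cite{CI}. If the heavy masses are free,
$\mathbf Y_\nu^\dagger\mathbf Y_\nu$ is not constrained by the light neutrino
data \cite{DI}. If they have a common value $M_R$, only three real parameters of
$\mathbf R$ are relevant \cite{PPY}, and the model becomes predictive.

Petcov, Shindou and Takanishi \cite{PST} showed that in the degenerate case the
Majorana phases and the renormalisation group (RG) running between $M_Z$ and
$M_R$ can change the LFV rates by a few orders of magnitude. They also found
partial cancellations for complex $\mathbf R$. Their RG results are numerical,
and refer to normal ordering, $\theta_{13}(M_Z)=0$, one vanishing Majorana
phase and $\mathbf R$ close to $\mathbf 1$. The same model was examined further
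in \cite{PS06} and, as a realisation of minimal lepton flavour violation, in
\cite{CIP,BBJUW,DMPV}. With the measured $\theta_{13}$, Goto et al.\
\cite{Goto} found numerically that a complex $\mathbf R$ can suppress
$\mu\to e+\gamma$ while leaving $\tau\to\mu+\gamma$ large. In a different
context, see-saw models with quark-like Dirac masses are known to have compact
heavy spectra near $m_{ee}=0$ \cite{AFS,BFO}. To our knowledge, it has not been
established whether exactly degenerate heavy neutrinos are compatible with the
absence of LFV, nor has a lower limit valid for all $\mathbf R$ been given.

In the present article we address both questions without expanding in
$\mathbf R-\mathbf 1$. The main result, in Section~\ref{sec:three}, is that all
three amplitudes can vanish together, and that for light masses allowed by
cosmology this happens only in a narrow window of the normally ordered
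spectrum. We also solve the condition for a single amplitude to vanish, derive
a lower limit for hierarchical spectra, and bound the RG effect found in
\cite{PST}. All numbers quoted are evaluations of the closed formulae given
here.

\section{Neutrino Mixing Parameters Used as Input}

In the basis where the charged lepton masses are diagonal, the light neutrino
mass matrix at $M_Z$ is
\begin{equation}
m=U^*DU^\dagger,\qquad D=\diag(m_1,m_2,m_3).
\end{equation}
We use the standard parametrisation of $U$, with Dirac phase $\delta$ and
Majorana phases $\alpha$ and $\beta_M$. The ordering can be normal (NO) or
inverted (IO), and $\mmin$ denotes the lightest mass. We take $\mmin>0$ unless
stated otherwise. The best fit of \cite{NuFit} for NO (the ``ATM-IC23''
analysis) is
\begin{equation}
\begin{gathered}
s_{12}^2=0.3039^{+0.0054}_{-0.0055},\quad
s_{23}^2=0.480^{+0.076}_{-0.015},\quad
s_{13}^2=0.02240^{+0.00052}_{-0.00057},\\
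\delta=(207^{+24}_{-38})^\circ,\quad
\Delta m^2_{21}=74.51^{+0.71}_{-0.69}~{\rm meV}^2,\quad
\Delta m^2_{31}=2514\pm15~{\rm meV}^2 .
\end{gathered}
\label{bf}
\end{equation}
Our exclusion results hold for any $\delta$, $\alpha$, $\beta_M$ and for
\begin{equation}
\begin{gathered}
0.287\le s_{12}^2\le0.322,\quad 0.44\le s_{23}^2\le0.59,\quad
0.0206\le s_{13}^2\le0.0241,\\
72\le\Delta m^2_{21}/{\rm meV}^2\le77,\qquad
2460\le|\Delta m^2_{3\ell}|/{\rm meV}^2\le2580 ,
\end{gathered}
\label{box}
\end{equation}
where $\ell=1$ for NO and $\ell=2$ for IO. These intervals contain the
$3\sigma$ ranges of that analysis for both orderings. The cosmological limit
$\sum_jm_j<0.12$ eV \cite{Planck} implies $\mmin<35$ meV.

\section{Yukawa Couplings for Degenerate Heavy Neutrinos}

As in \cite{PST}, we set $M_1=M_2=M_3=M_R$ at the scale $M_R$. Up to an
irrelevant phase, the matching condition and its solution \cite{CI} are
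\begin{equation}
m(M_R)=\frac{v_u^2}{M_R}\mathbf Y_\nu^T\mathbf Y_\nu,\qquad
\mathbf Y_\nu=\frac{\sqrt{M_R}}{v_u}\,\mathbf R\sqrt{D(M_R)}\,U^\dagger(M_R).
\label{match}
\end{equation}
It is convenient to consider the same problem for the low energy matrix $m$.
Every solution of $y^Ty=m$ has the form $y=Oe^{iA}\sqrt D\,U^\dagger$, with $O$
real orthogonal and $A$ real antisymmetric \cite{PPY}. Then
\begin{equation}
H\equiv y^\dagger y=U\sqrt D\,e^{2iA}\sqrt D\,U^\dagger .
\label{H}
\end{equation}
We write $(A_{12},A_{13},A_{23})=(a,b,c)$ and $r=\sqrt{a^2+b^2+c^2}$, and denote
by $n$ a real unit vector with $An=0$. The matrix $e^{2iA}$ has eigenvalues
$1,e^{\pm2r}$ and diagonal elements
\begin{equation}
(e^{2iA})_{jj}=\cosh2r-(\cosh2r-1)\,n_j^2 .
\label{Qjj}
\end{equation}
Substituting $H=y^\dagger y$ and $m=y^Ty$, one checks that
\begin{equation}
m^*=H\,m^{-1}H^T,\qquad \det H=m_1m_2m_3 .
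\label{master}
\end{equation}

\section{The Effects of the RG Evolution}

The one-loop RG equation for the neutrino mass matrix \cite{RGE} has the
solution \cite{EL}
\begin{equation}
m(M_R)=J\,PmP,\quad P=\diag(p_e,p_\mu,p_\tau),\quad
\ln p_l=\frac1{16\pi^2}\int_{M_Z}^{M_R}y_l^2\,d\ln\mu ,
\end{equation}
where $y_l$ are the charged lepton Yukawa couplings and $J>0$ is flavour blind.
The solutions of (\ref{match}) are therefore precisely the matrices
$\mathbf Y_\nu=\sqrt{JM_R}\,yP/v_u$ with $y^Ty=m$. This is the RG-corrected
parametrisation used for leptogenesis in \cite{XZ}. It gives
\begin{equation}
(\mathbf Y_\nu^\dagger\mathbf Y_\nu)_{ll'}
=\frac{JM_R}{v_u^2}\,p_lp_{l'}\,H_{ll'} .
\label{cov}
\end{equation}
When $\mathbf R$ is free, the running thus rescales the attainable amplitudes
by known factors, and has no bearing on whether they can vanish.

For fixed $\mathbf R$, the running moves the matrix $A$ in (\ref{H}). Consider
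$\mathbf R=\mathbf 1$, with $p_e=p_\mu=1$ and $p_\tau\equiv p\ge1$, and let
$H^{(0)}=UDU^\dagger$. The following results are derived in Appendix A. They
hold for any spectrum and any phases, and involve only parameters at $M_Z$.
\begin{itemize}
\item The running generates
\begin{equation}
A_{jk}=-\ln p\;\frac{2\sqrt{m_jm_k}}{m_j+m_k}\,
{\rm Im}\,(U_{\tau j}^*U_{\tau k})+O(\ln^2p).
\label{Afirst}
\end{equation}
The small denominators $m_j-m_k$ that govern the running of the mixing angles
do not appear.
\item To all orders in $\ln p$,
\begin{equation}
r\le\tfrac12\ln p .
\label{rbound}
\end{equation}
Equality holds for degenerate light neutrinos with $m_{\tau\tau}=0$.
\item To all orders in $\ln p$,
\begin{equation}
|H_{e\mu}-H^{(0)}_{e\mu}|\le\min\left\{
\frac{p^3-1}{3}\,\bar m-\frac{p-1}{2}\,\tilde m\,,\;\;
(p^2-1)\frac{m_am_b}{m_a+m_b}\right\}.
\label{emubound}
\end{equation}
Here $\bar m=\sum_j|U_{\tau j}|^2m_j$, $1/\tilde m=\sum_j|U_{\tau j}|^2/m_j$,
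and $m_a,m_b$ are the two heavier masses.
\end{itemize}

\section{The $l\to l'+\gamma$ Decays}

In the leading-log and mass insertion approximations \cite{Hisano,CI},
\begin{equation}
{\rm BR}(l\to l'+\gamma)\simeq C_{\rm SUSY}\,{\rm BR}(l\to l'\nu\bar\nu)\,
|(\mathbf Y_\nu^\dagger\mathbf Y_\nu)_{ll'}|^2 ,
\end{equation}
where $C_{\rm SUSY}$ depends on the soft parameters, $\tan\beta$ and
$M_X/M_R$. In view of (\ref{cov}), we refer to $H_{e\mu}$, $H_{e\tau}$ and
$H_{\mu\tau}$ as the amplitudes.

\subsection{The Case $\mathbf R=\mathbf 1$}

A constant $y_\tau=0.5$, corresponding to $\tan\beta\simeq50$, gives
$\ln p\simeq0.04$ for $M_R=2\times10^{13}$ GeV. We take $p\le1.05$ and the
central values (\ref{bf}), but leave all three phases free. The triangle
inequality gives
$|H^{(0)}_{e\mu}|\ge0.1025\,(m_3-m_1)-0.3591\,(m_2-m_1)$. Together with
(\ref{emubound}) this yields, in meV,
\begin{center}
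\begin{tabular}{l|cccc}
$m_1$&0&10&20&30\\ \hline
$|H^{(0)}_{e\mu}|\ge$&2.04&3.06&2.84&2.47\\
$|H_{e\mu}-H^{(0)}_{e\mu}|\le$&0.76&1.08&1.24&1.36
\end{tabular}
\end{center}
At each of these masses, the running multiplies ${\rm BR}(\mu\to e+\gamma)$ by
a factor between 0.2 and 2.5, apart from the universal factor $J^2$.

For quasi-degenerate neutrinos, $m_j\simeq m_0$, eq.~(\ref{Afirst}) gives
\begin{equation}
H_{e\mu}\simeq H^{(0)}_{e\mu}+\ln p\;\frac{m_{\tau e}^*m_{\tau\mu}}{m_0}.
\end{equation}
This explains the dependence on $\alpha$ seen in \cite{PST}: for
$\theta_{13}=0$ one has $|m_{\tau e}|\simeq m_0s_{23}\sin2\theta_{12}\,
|\sin(\alpha/2)|$. The second term is at most $\frac12m_0\ln p$. With the
measured $\theta_{13}$, this estimate shows that it competes with the first
only for $m_0\gtrsim70$ meV.

\subsection{The Case of Arbitrary $\mathbf R$}

\subsubsection{One Vanishing Amplitude}

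Let $m'$ be the $e$--$\mu$ block of $m$, with $\det m'\ne0$, and let
$h'=\diag(h_e,h_\mu)$ be positive. {\it A solution with $H_{e\mu}=0$,
$H_{ee}=h_e$ and $H_{\mu\mu}=h_\mu$ exists if and only if the largest singular
value of $V'=h'^{-1/2}m'h'^{-1/2}$ equals 1.}

To see this, let $y'=(y_e,y_\mu)$ be the first two columns of $y$. If
$H_{e\mu}=0$, the columns of $y'h'^{-1/2}$ are orthonormal and can be completed
to a unitary matrix $W$. Then $V'$ is a $2\times2$ block of the $3\times3$
unitary matrix $W^TW$, and such a block has largest singular value 1.
Conversely, write $V'=\Omega^T\diag(1,\sigma)\,\Omega$ with $\Omega$ unitary and
$0<\sigma\le1$, and set
\begin{equation}
y'=\begin{pmatrix}1&0\\0&\sqrt{(1+\sigma)/2}\\0&i\sqrt{(1-\sigma)/2}
\end{pmatrix}\Omega\sqrt{h'},\quad
y_\tau=y'm'^{-1}\begin{pmatrix}m_{e\tau}\\m_{\mu\tau}\end{pmatrix}
\pm\frac{\sqrt{\det m}}{\det m'}\;y_e\times y_\mu .
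\label{curve}
\end{equation}
Then $y'^\dagger y'=h'$ and $y'^Ty'=m'$. Since
$(y_e\times y_\mu)^T(y_e\times y_\mu)=\det m'$, we also have $y^Ty=m$.

The ratio $h_e/h_\mu$ is arbitrary, and the condition fixes the common scale.
The $\mu\to e+\gamma$ amplitude therefore vanishes along a curve in the space
of $(a,b,c)$, for either ordering and any $\mmin$. Equation (\ref{curve}) gives
the two $\tau$ amplitudes along the curve. The same construction applies to the
other channels. These are leading-log statements, since terms proportional to
$H_{e\tau}H_{\tau\mu}$ arise at the next order \cite{IS}.

\subsubsection{Three Vanishing Amplitudes}
\label{sec:three}

We call a point with $H=h\equiv\diag(h_e,h_\mu,h_\tau)$ a blind spot. {\it A
mass matrix $m$ admits a blind spot if and only if, for some positive $h$,}
\begin{equation}
m^*_{ll'}=h_lh_{l'}\,(m^{-1})_{ll'}\qquad\mbox{\it for all }l,l'.
\label{crit}
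\end{equation}
Necessity follows from (\ref{master}). Conversely, (\ref{crit}) states that the
symmetric matrix $V$ defined by
\begin{equation}
m=\sqrt h\;V\sqrt h
\label{hVh}
\end{equation}
is unitary. Takagi's factorisation then gives $V=W^TW$ with $W$ unitary, and
$y=W\sqrt h$ is the required solution. If no $m_{ll}$ vanishes, the only
candidate is $h_l^2=|m_{ll}/(m^{-1})_{ll}|$, so the criterion can be tested
directly. It is RG invariant, since the running only replaces $h$ by $JP^2h$.
The analogous scaling problem for real matrices was studied in \cite{BPP}.

The cancellation at a blind spot is not limited to the leading logarithm. A
unitary rotation of the singlet superfields makes $\mathbf Y_\nu$ diagonal. The
Yukawa couplings and the universal soft scalar masses and trilinear terms then
conserve three separate lepton numbers. These are broken only by the Majorana
mass matrix and its soft counterpart, which do not enter the RG equations of
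the former parameters in a mass-independent scheme. Hence {\it RG evolution
generates no slepton flavour mixing at any loop order.} Threshold corrections
at $M_R$ remain. At order $\mathbf Y_\nu^2$ they are proportional to
$\mathbf Y_\nu^\dagger\mathbf Y_\nu$ and so are diagonal. Flavour violation
starts at order $\mathbf Y_\nu^4/(16\pi^2)^2$, which we have not computed.

Blind spots are compatible with the data. Consider the matrix (cf.\
\cite{BRS})
\begin{equation}
V=\begin{pmatrix}-\zeta^*&-s\sqrt q&s\sqrt{1-q}\\
-s\sqrt q&1-q+\zeta q&(1-\zeta)\sqrt{q(1-q)}\\
s\sqrt{1-q}&(1-\zeta)\sqrt{q(1-q)}&q+\zeta(1-q)\end{pmatrix},
\quad s=\sqrt{1-|\zeta|^2}.
\label{V}
\end{equation}
It is symmetric and exactly unitary for $0\le q\le1$ and $|\zeta|\le1$, being a
real $\mu$--$\tau$ rotation of
$\bigl(\begin{smallmatrix}-\zeta^*&s\\s&\zeta\end{smallmatrix}\bigr)\oplus1$.
Choose
\begin{equation}
h=\diag(0.0815,\;27.88,\;1440)~{\rm meV},\quad q=0.01253,\quad
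\zeta=0.00605+0.0031\,i .
\label{point}
\end{equation}
As shown in Appendix B, the matrix (\ref{hVh}) then has
\begin{equation}
\begin{gathered}
s_{12}^2=0.303,\quad s_{23}^2=0.480,\quad s_{13}^2=0.0224,\quad
\delta=207^\circ,\\
\Delta m^2_{21}=75.0~{\rm meV}^2,\quad\Delta m^2_{31}=2514~{\rm meV}^2,\quad
m_1=6.11~{\rm meV}.
\end{gathered}
\label{out}
\end{equation}
All six oscillation parameters lie within $1\sigma$ of (\ref{bf}), and
$\sum_jm_j=0.067$ eV. The point has $r\simeq2.3$, far outside the range
$|a|,|b|,|c|\le0.1$ explored in \cite{PST}. The largest eigenvalue of
$\mathbf Y_\nu^\dagger\mathbf Y_\nu$ is about
$Jp^2M_R/(2\times10^{13}~{\rm GeV})$, which is perturbative for
$M_R\lesssim10^{13}$ GeV. The mass matrix is close to the texture
$m_{ee}=m_{e\mu}=0$ of \cite{FGM}.

The normal ordering and the small $m_1$ and $m_{ee}$ of this example are
unavoidable. We prove the following in Appendix C. {\it Let the oscillation
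parameters lie in the ranges (\ref{box}), and let $\mmin\le35$ meV. Then, for
any CP phases, any $\mathbf R$ and any $\tan\beta$, the three amplitudes can
vanish together only if the ordering is normal and}
\begin{equation}
2~{\rm meV}<m_1<9~{\rm meV},\qquad|m_{ee}|<0.61~{\rm meV}.
\label{window}
\end{equation}
Given the cosmological limit, establishing the inverted ordering would
therefore exclude all blind spots. So would observing neutrinoless double beta
decay with $|m_{ee}|\ge0.61$ meV. For fixed $m$ and $M_R$, the solutions with
Yukawa couplings not exceeding a perturbativity limit form a compact set. In
either case the largest of the three amplitudes then has a strictly positive
minimum over $\mathbf R$.

\subsubsection{A Lower Limit for Hierarchical Spectra}

For small $\mmin$ we can bound this minimum explicitly, without assuming
perturbativity. Label the lightest state by 0 and the others by $a,b$, and
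define
\begin{equation}
T_{ll'}=U_{l0}U^*_{l'0}-\frac{\mmin}{m_a}U_{la}U^*_{l'a}
-\frac{\mmin}{m_b}U_{lb}U^*_{l'b},\qquad
w=\diag(T_{ee},T_{\mu\mu},T_{\tau\tau}).
\end{equation}
Equations (\ref{H}) and (\ref{Qjj}) give
\begin{equation}
\tr(TH)=-\mmin\left[1+2(\cosh2r-1)\,n_0^2\right]\le-\mmin .
\end{equation}
Suppose that $w\ge0$. At the best fit values this holds for $\mmin\le1$ meV in
both orderings. Let $\|\cdot\|_1$ denote the sum of the singular values. The
inequality $\|z^Tz\|_1\le\tr z^\dagger z$, with $z=y\sqrt w$, shows that
$\tr(wH)\ge\|\sqrt w\,m\sqrt w\|_1$. Separating the diagonal and off-diagonal
terms of $\tr(TH)$, we obtain {\it for every $\mathbf R$}
\begin{equation}
2\sum_{l<l'}|T_{ll'}|\,|H_{ll'}|\ \ge\ \mmin+\|\sqrt w\,m\sqrt w\|_1 .
\label{floor}
\end{equation}

As $\mmin\to0$, we have $w_l\to|U_{l0}|^2$, and the adjugate of $m$ tends to
$m_am_bU_{l0}U_{l'0}$ up to a phase. The product of the two nonzero singular
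values of $\sqrt w\,m\sqrt w$ is the norm of its adjugate, namely
$3m_am_bw_ew_\mu w_\tau$. Their sum is at least twice the square root of this
product, so (\ref{floor}) implies
\begin{equation}
\frac{|H_{e\mu}|}{|U_{\tau0}|}+\frac{|H_{e\tau}|}{|U_{\mu0}|}
+\frac{|H_{\mu\tau}|}{|U_{e0}|}\ \ge\ \sqrt{3m_am_b}\,.
\label{floor0}
\end{equation}
The coefficients and the right-hand side are independent of the Majorana
phases. For NO we use (\ref{bf}). For IO we use the best fit of \cite{NuFit},
$s_{23}^2=0.553$, $s_{13}^2=0.02245$ and $\Delta m^2_{32}=-2526$ meV$^2$. This
gives
\begin{align}
2.16\,|H_{e\mu}|+3.10\,|H_{e\tau}|+1.21\,|H_{\mu\tau}|&\gtrsim36~{\rm meV}
\quad({\rm NO}),\\
1.51\,|H_{e\mu}|+1.36\,|H_{e\tau}|+6.67\,|H_{\mu\tau}|&\gtrsim86~{\rm meV}
\quad({\rm IO}).
\end{align}
If $H_{e\mu}$ is tuned to zero, one of the $\tau$ amplitudes exceeds 8.3 meV
(NO) or 10.7 meV (IO). For $A=0$ one has $|H_{\mu\tau}|\simeq21.5$ meV (NO) and
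24 meV (IO). Removing $\mu\to e+\gamma$ thus leaves a radiative $\tau$ decay
with at least about 15\% of the $\tau\to\mu+\gamma$ rate predicted for $A=0$.

\section{Conclusions}

We have examined how far the Majorana phases, the RG running and the matrix
$\mathbf R$ can alter the LFV amplitudes in the supersymmetric see-saw model
with degenerate heavy neutrinos. For $\mathbf R=\mathbf 1$, the running is
equivalent to a complex orthogonal matrix with $r\le\frac12\ln p$. With the
measured $\theta_{13}$ it changes the $\mu\to e+\gamma$ rate by less than an
order of magnitude at the masses $m_1\le30$ meV that we tabulated. For
arbitrary $\mathbf R$, the partial cancellations found in \cite{PST} can be
made complete. Any single amplitude vanishes along a curve, and all three
vanish precisely when (\ref{crit}) holds.

The present data allow the latter possibility, so degenerate heavy neutrinos do
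not by themselves guarantee RG-induced LFV. For $\mmin\le35$ meV, they do
guarantee it unless the ordering is normal, $m_1$ lies between 2 and 9 meV, and
$|m_{ee}|<0.61$ meV.

These results assume exact degeneracy at $M_R$ and universal soft terms. The
blind spots are tuned points, and we have not proposed a symmetry that selects
them. We have not classified those with $\mmin>35$ meV, and our explicit lower
limit applies only when $w\ge0$.

\section*{APPENDIX A}

Here we derive (\ref{Afirst})--(\ref{emubound}). Let $\Pi=\diag(0,0,1)$,
$P_t=e^{t\Pi}$ and $m(t)=P_tmP_t$ for $0\le t\le\ln p$. Define
$K=[m(t)^\dagger m(t)]^{1/2}$ and $H(t)=P_t^{-1}KP_t^{-1}$. By (\ref{match})
and (\ref{cov}), the choice $\mathbf R=\mathbf 1$ corresponds to $H=H(\ln p)$.
Differentiating $K^2$ gives
\begin{equation}
K\dot K+\dot KK=2m(t)^\dagger\Pi\,m(t)+\Pi K^2+K^2\Pi .
\end{equation}
We solve this in the basis that diagonalises $m(t)$, with $U$ and $m_j$ taken
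at $t$. Writing $\pi_{jk}=U^*_{\tau j}U_{\tau k}$, we find
\begin{equation}
\dot H=P_t^{-1}ZP_t^{-1},\quad
(U^\dagger ZU)_{jk}=\omega_{jk}(\pi^*_{jk}-\pi_{jk}),\quad
\omega_{jk}=\frac{2m_jm_k}{m_j+m_k}.
\label{flow}
\end{equation}
Comparison with (\ref{H}) at $t=0$ gives (\ref{Afirst}).

The three independent elements of ${\rm Im}\,\pi$ are, up to signs, the
components of ${\rm Re}\,u\times{\rm Im}\,u$, where $u_j=U_{\tau j}$. This
vector has length at most $1/2$. The operator norm of a real antisymmetric
$3\times3$ matrix is the length of the corresponding vector. Since
$\omega_{jk}\le\sqrt{m_jm_k}$, it follows that $-K\le Z\le K$, and hence
$-H\le\dot H\le H$. Integrating the expectation value in any fixed vector gives
\begin{equation}
e^{-t}H^{(0)}\le H(t)\le e^{t}H^{(0)} .
\label{sandwich}
\end{equation}
By (\ref{H}) this is equivalent to (\ref{rbound}). If $m/m_0$ is unitary and
$m_{\tau\tau}=0$, then $K=m_0[1+(p-1)(\Pi+m^\dagger\Pi m/m_0^2)]$ at $t=\ln p$.
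The eigenvalues of $H/m_0$ are $1,p^{\pm1}$, so the bound is attained.

The same argument gives $|\dot H_{e\mu}|=|Z_{e\mu}|\le\|Z\|\le\omega_{ab}(t)$.
Since $m_j(t)\le e^{2t}m_j$, integration gives the second bound in
(\ref{emubound}).

For the first bound, note that
$\omega_{jk}=2\int_0^\infty e^{-x/m_j}e^{-x/m_k}dx$ is a positive semidefinite
matrix. The two terms in (\ref{flow}) therefore give $Z=Z_+-Z_-$ with
$Z_\pm\ge0$ and $\tr Z_\pm=K_{\tau\tau}$. By Jensen's inequality,
\begin{equation}
(Z_-)_{\tau\tau}=\sum_{j,k}\omega_{jk}|u_j|^2|u_k|^2\ge1/(K^{-1})_{\tau\tau}.
\end{equation}
Positivity gives $|(Z_\pm)_{e\mu}|\le\frac12[\tr Z_\pm-(Z_\pm)_{\tau\tau}]$.
Using (\ref{sandwich}) and its inverse, we obtain
\begin{equation}
|\dot H_{e\mu}|\le K_{\tau\tau}-\frac1{2(K^{-1})_{\tau\tau}}
\le e^{3t}\bar m-\tfrac12e^t\tilde m ,
\end{equation}
and integration completes the proof.

\section*{APPENDIX B}

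In this Appendix and the next, masses are in meV, $X=m^\dagger m=UD^2U^\dagger$
and $N=X^{-1}$. The point (\ref{point}) gives
\begin{equation}
m\simeq\begin{pmatrix}-0.0005+0.0003i&-0.1687&10.7649\\
-0.1687&27.5328+0.0011i&22.1529-0.0691i\\
10.7649&22.1529-0.0691i&26.6460+4.4081i\end{pmatrix}.
\end{equation}
With $m^{-1}$ obtained from (\ref{crit}), the diagonal elements are
\begin{equation}
X_{ll}=(115.913,\;1248.836,\;1336.080),\quad
10^3N_{ll}=(20.8852,\;6.7692,\;8.4139).
\end{equation}
Since $\det X=(h_eh_\mu h_\tau)^2$, the characteristic polynomial of $X$ is
\begin{equation}
\lambda^3-2700.829\,\lambda^2+386146\,\lambda-10705963 ,
\end{equation}
with roots $\lambda_j=m_j^2=37.345,\ 112.374,\ 2551.11$. For distinct $i,j,k$,
\begin{equation}
|U_{li}|^2=\frac{\lambda_i\,(X_{ll}-\lambda_j-\lambda_k+\lambda_j\lambda_kN_{ll})}
{(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)} .
\end{equation}
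This gives $|U_{e2}|^2=0.2965$, $|U_{e3}|^2=0.0224$, $|U_{\mu3}|^2=0.4692$ and
$|U_{\mu1}|^2=0.1041$. The three angles in (\ref{out}) follow, together with
$\cos\delta=-0.889$. The Jarlskog invariant is
\begin{equation}
J_{CP}=\frac{{\rm Im}(X_{e\mu}X_{\mu\tau}X_{\tau e})}
{\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}}
=\frac{-7.09\times10^6}{4.60\times10^8}=-0.0154 ,
\end{equation}
which gives $\sin\delta=-0.459$, consistent with $\cos\delta$. Finally,
$1+2\cosh2r=\sum_{l,j}h_l|U_{lj}|^2/m_j\simeq104.6$.

\section*{APPENDIX C}

Here we prove (\ref{window}). With $x_j=|U_{ej}|^2$, the ranges (\ref{box})
imply
\begin{equation}
\begin{gathered}
x_1\ge0.66,\quad0.28\le x_2\le0.316,\quad0.0206\le x_3\le0.0241,\quad
|U_{l1}|^2\ge0.058,\\
0.40\le|U_{\mu3}|^2,|U_{\tau3}|^2\le0.578,\qquad
\min(\tan^2\theta_{23},\cot^2\theta_{23})\ge\rho\equiv0.69 .
\end{gathered}
\end{equation}
If $\mmin=0$, a diagonal $H$ has a zero entry and $m$ has a zero row. The
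massless neutrino would then be a pure flavour state, which is excluded. For
$\mmin>0$ we use three consequences of (\ref{crit}).

(i) Unitarity of $V$ gives $\sum_{l'}|m_{ll'}|^2/h_{l'}=h_l$ and
$\sum_{l'}|(m^{-1})_{ll'}|^2h_{l'}=1/h_l$. Let $h_i$ be the smallest and $h_k$
the largest element of $h$. Then $X_{ii}\le h_ih_k$ and $N_{kk}\le1/(h_ih_k)$,
so
\begin{equation}
X_{ii}N_{kk}\le1 .
\label{c1}
\end{equation}

(ii) The $ee$ element of (\ref{crit}) reads $\sum_jU_{ej}^2f_j=0$, where
$f_j=m_j-h_e^2/m_j$. The triangle inequality gives
\begin{equation}
|f_1|\le0.48\,|f_2|+0.037\,|f_3| .
\label{c2}
\end{equation}

(iii) For $G=U^\dagger hU$, eq.~(\ref{crit}) becomes $G^T=DG^{-1}D$. Its 33
element is $\sum_l|U_{l3}|^2(h_l-m_3^2/h_l)=0$. If $h_e\le m_3$, the electron
term is not positive, so
\begin{equation}
h_\mu h_\tau\ge m_3^2\,\frac{s_{23}^2h_\tau+c_{23}^2h_\mu}
{s_{23}^2h_\mu+c_{23}^2h_\tau}\ge\rho\,m_3^2 .
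\end{equation}
If $h_e\ge m_3$, the same argument gives $h_\mu h_\tau\le m_3^2/\rho$. Since
$h_eh_\mu h_\tau=m_1m_2m_3$,
\begin{equation}
h_e\le m_3\ \Rightarrow\ h_e\le\frac{m_1m_2}{\rho\,m_3},\qquad
h_e\ge m_3\ \Rightarrow\ h_e\ge\frac{\rho\,m_1m_2}{m_3}.
\label{c3}
\end{equation}

\medskip\noindent{\bf Inverted ordering.}
Here $2383\le m_1^2-m_3^2\le2508$. For all flavours,
$X_{ii}\ge0.422\,m_1^2>1005$ and $N_{kk}\ge0.0206/m_3^2$, so (\ref{c1})
requires $m_3>4.5$. For $4.5<m_3\le35$, the ratio $\xi=m_1/m_3$ lies in
$[1.71,11.2]$.

If $h_e\le m_3$, then $0\le f_3\le f_1$ and $0<f_2\le(1+77/2383)f_1$, which
contradicts (\ref{c2}). Otherwise (\ref{c3}) gives $h_e\ge\rho\xi m_2>m_2$.
Then $|f_2|\le|f_1|$ and $|f_3|\le h_e^2/m_3$, and (\ref{c2}) requires
\begin{equation}
\rho^2\xi^2(0.52-0.037\,\xi)\le\frac{h_e^2}{m_1^2}(0.52-0.037\,\xi)\le0.52 .
\end{equation}
On $[1.71,11.2]$ the left-hand side has one stationary point, a maximum. It
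exceeds 0.63 at both ends, so the inequality fails. The inverted ordering is
therefore excluded.

\medskip\noindent{\bf Normal ordering.}
For all flavours, $X_{ii}\ge0.28\times72+0.0206\times2460>70$ and
$N_{kk}\ge0.058/m_1^2$. Thus (\ref{c1}) gives $m_1>2$.

If $h_e\ge m_3$, then $|f_1|>|f_2|>|f_3|$, which contradicts (\ref{c2}). Hence
(\ref{c3}) gives $\kappa\equiv h_e^2/m_1^2\le F_3/\rho^2$, where
$F_3=m_2^2/m_3^2$. For $m_1\le35$ this is less than 1, so all $f_j$ are
positive. Equation (\ref{c2}) then requires
\begin{equation}
1\le F_1+F_2F_3,\qquad F_1=\frac{0.48\,m_2+0.037\,m_3}{m_1},\qquad
F_2=\frac{1-0.48\,m_1/m_2}{\rho^2}.
\end{equation}
The functions $F_1$ and $F_2$ decrease with $m_1$, while $F_3$ increases.
Evaluating each at the appropriate end of an interval, with the mass splittings
in (\ref{box}) that maximise it, gives the upper limits
\begin{center}
\begin{tabular}{c|ccccc}
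$m_1$&$[9,10]$&$[10,15]$&$[15,25]$&$[25,30]$&$[30,35]$\\ \hline
$F_1$&0.883&0.831&0.687&0.593&0.573\\
$F_2$&1.379&1.343&1.231&1.150&1.133\\
$F_3$&0.070&0.113&0.228&0.291&0.354\\
$F_1+F_2F_3$&0.980&0.983&0.968&0.928&0.975
\end{tabular}
\end{center}
All entries in the last row are below 1, so $m_1<9$. It follows that
$\kappa\le158/(2541\rho^2)<0.131$.

Finally, the $ee$ element of (\ref{crit}) can be written as
$(1-\kappa)\,m_{ee}^*=-\kappa\sum_{j=2,3}U_{ej}^2\,\Delta m^2_{j1}/m_j$. Using
$m_j^2\ge\Delta m^2_{j1}$, we obtain
\begin{equation}
|m_{ee}|\le\frac{0.131}{0.869}\left(0.316\sqrt{77}+0.0241\sqrt{2580}\right)
<0.61 .
\end{equation}

\end{document}
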